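\documentclass{amsart}
\usepackage{amssymb, amsmath}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}

\begin{document}
\title[Hecke eigenforms in theta series]{The number of Hecke eigenforms in the theta series of a quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hecke length of a positive definite integral quadratic form is the least number of Hecke eigenforms whose sum is its theta series. We prove that every primitive form of rank $k\ge 3$ and sufficiently large level $N$ has Hecke length at least $N^{1/(17k^3)}$. We also prove that, over all ranks $k\ge 3$ together, only finitely many isometry classes of primitive forms have Hecke length below a given bound.
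\end{abstract}

\maketitle

\section{Introduction}

Let
$$
f(x_1,\dots,x_k)=\sum_{1\le i\le j\le k}a_{ij}x_ix_j
$$
be a positive definite quadratic form whose coefficients are relatively prime integers, and let $r(n,f)$ count the integral solutions of $f=n$. One of the oldest problems on quadratic forms is to decide when $r(n,f)$ is given by a short exact formula.

Jacobi found such formulas, in terms of divisor sums, for the sums of $2,4,6$ and $8$ squares. Liouville's formula for $10$ squares has one further term, a sum over Gaussian integers. Ramanujan's formula for $24$ squares reads
$$
r(n,x_1^2+\dots+x_{24}^2)=\frac{16}{691}\sigma_{11}(n)+\frac{33152}{691}\tau(n)\qquad(n\text{ odd}).
$$
Rankin \cite{ra} showed that the Eisenstein term alone never suffices for more than $8$ squares. Varma \cite{va} showed that Eisenstein series and cusp forms with complex multiplication do not suffice for an even number of squares greater than $10$. Formulas of Liouville's type for other forms were studied by Kogan \cite{kg}.

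Each of these formulas writes the theta series $\theta_f(z)=\sum_n r(n,f)e^{2\pi inz}$ as a sum of very few eigenforms of the Hecke operators $T(p^2)$, where $p$ runs over the odd primes not dividing the level $N$ of $f$. Every theta series is a finite sum of such eigenforms. We call the least possible number of summands the {\it Hecke length} of $f$ and denote it by $\nu(f)$. The whole Siegel average counts as a single summand, and so does a newform together with all of its oldforms. Thus $\nu(f)$ measures the length of the shortest formula of the classical kind, and the problem is to determine how it grows with $f$.

The Hecke length is at most the class number, and only finitely many forms of rank at least $3$ have bounded class number (see Pfeuffer \cite{pf}). This gives no lower bound for $\nu(f)$. Neither do the solutions of the basis problem (see, for instance, M\"uller \cite{mu}), which concern all the theta series of a genus at once. Kim and Oh \cite{ko} proved a finiteness theorem which covers the forms with $\nu(f)=1$ that have a given rank and a given least represented nonzero square. For the norm form of a maximal order in a quaternion algebra of prime discriminant, the number of eigenforms occurring in $\theta_f$ is the dimension asked for in Hecke's basis problem (see Gross \cite{gr} and Sugiyama \cite{su}). For that family, strong lower bounds follow from the estimates for quaternionic eigenforms of Khayutin, Nelson and Steiner \cite{kns}. For general forms, to our knowledge, it was not known in any rank $k\ge3$ that $\nu(f)$ tends to infinity.

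In this article we show that the growth is polynomial. For every $k\ge3$ and $\epsilon>0$, and every form $f$ of rank $k$ and sufficiently large level,
$$
N^{1/(17k^3)}\le \nu(f)\ll_{k,\epsilon}N^{1+\epsilon}.
$$
The upper bound is the dimension of the ambient space of modular forms. The lower bound is Theorem \ref{main}. It is effective, and it needs no hypothesis on the parity of $k$ or on the factorization of $N$. We then prove that $\nu(f)\gg\log(kN)/\log\log(kN)$ for large $kN$, with an absolute constant (Theorem \ref{uniform}). Hence only finitely many forms of rank at least $3$ have a formula of bounded length.

Theorem \ref{main} comes from the linear independence of the series $T(p^2)\theta_f$ for nearly all primes $p$ up to a power of $N$. A statement of this shape for modular symbols is due to VanderKam \cite{vk}. From \cite{ko} we take the technique of bounding successive minima by testing a Hecke relation at small primes on the sublattice spanned by the shortest vectors. The relation used there is explicit, whereas ours has unknown length and coefficients, so two further arguments are needed. In Section 3 we show that any relation determines the coefficients of $f$ through a system of linear equations, whose entries are small when the successive minima are close together. In Section 4 we show that no relation exists when the successive minima have a large gap. Section 5 deals with uniformity in the rank.

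From now on we work with lattices. A {\it $\z$-lattice} $L$ is a free $\z$-module of rank $k\ge3$ with a positive definite quadratic form $Q$ whose values generate the ideal $\z$. Sublattices are not subject to these conditions on the rank and the values. We put $(x,y)=Q(x+y)-Q(x)-Q(y)$, and $dL$ is the determinant of this bilinear form. The successive minima of $Q$ are $\mu_1\le\dots\le\mu_k$. By the inequalities of Hadamard and Minkowski,
\begin{equation}\label{mink}
2^{-k}dL\le\mu_1\cdots\mu_k\ll_k dL.
\end{equation}
Let $L^\sharp$ be the dual of $L$ with respect to $(\ ,\ )$. The values of $Q$ on $L^\sharp$ generate $N^{-1}\z$, where $N$ is the level. We write $L^*$ for $L^\sharp$ with the form $NQ$. It is again a $\z$-lattice of level $N$, and
\begin{equation}\label{dualdet}
dL\cdot dL^*=N^k.
\end{equation}
The integers $2N$ and $2dL$ have the same prime factors. We denote their number by $\rho$, so that $2^\rho\ll_\epsilon N^\epsilon$. All other primes are called {\it good}. Finally,
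$$
E(z)=\sum_{n\ge0}r(n,\gen(L))e^{2\pi inz}
$$
is the average of the theta series of the classes $K$ in $\gen(L)$, with weights proportional to $1/|O(K)|$. Our general references for lattices are \cite{ca} and \cite{om}.

\section{The Hecke length of a $\z$-lattice}

This section contains the definition of the Hecke length and its formal properties. Let $L$ be a $\z$-lattice of rank $k$ and let $p$ be a good prime. For $n\in\z$, put
$$
\omega_p(n)=
\begin{cases}
\displaystyle\left(\frac{(-1)^{k/2}dL}{p}\right)p^{\frac k2-1}&\text{if $k$ is even and $p\mid n$},\\[0.35cm]
0&\text{if $k$ is even and $p\nmid n$},\\[0.1cm]
\displaystyle\left(\frac{(-1)^{(k-1)/2}\,2n\,dL}{p}\right)p^{\frac{k-3}2}&\text{if $k$ is odd}.
\end{cases}
$$
The operator $T(p^2)$ sends $\sum_{n\ge0}a(n)e^{2\pi inz}$ to the series whose $n$-th coefficient is
\begin{equation}\label{hecke}
a(p^2n)+\omega_p(n)a(n)+p^{k-2}a(n/p^2).
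\end{equation}
Here and below, a function on the integers is extended by zero to the other rational numbers. This is the usual Hecke operator for the weight and character of $\theta_L$ (see \cite{iw}, and \cite{sh} for odd $k$).

\begin{defn}
An {\it eigenform} is a series which is an eigenvector of $T(p^2)$ for every good prime $p$. The {\it Hecke length} $\nu(L)$ is the least number of eigenforms whose sum is $\theta_L$. A finite set $S$ of good primes is {\it independent for $L$} if the series $T(p^2)\theta_L$, $p\in S$, are linearly independent over $\mathbb C$. Otherwise it is {\it dependent for $L$}.
\end{defn}

We recall Kneser's neighbors (see \cite{kn} and \cite{af}). The $p$-neighbors of $L$ are the lattices
$$
\{x\in L:(x,v)\equiv0 \bmod p\}+\z\, p^{-1}v,\qquad v\in L\setminus pL,\quad p^2\mid Q(v).
$$
They lie in $\gen(L)$ and correspond bijectively to the isotropic lines of $L/pL$. Let $c_p$ be their number. On the complex vector space spanned by the classes in $\gen(L)$, let $A_p$ send each class to the sum of the classes of its $p$-neighbors. The operators $A_p$ commute and are self-adjoint for a common inner product. The eigenvalues of $A_p$ lie in $[-c_p,c_p]$, and $\sum_K[K]/|O(K)|$ is an eigenvector with eigenvalue $c_p$.

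The next lemma is Eichler's commutation relation \cite{ei}. We include the proof to fix the normalization.

\begin{lem}\label{eichler}
Put $b_p=(p^{k-2}-1)/(p-1)$. Then $c_p=b_p+\omega_p(0)+p^{k-2}$, and
$$
\sum_K\theta_K=T(p^2)\theta_L+(b_p-1)\theta_L,
$$
where $K$ runs over the $p$-neighbors of $L$. In particular, $E$ is an eigenform.
\end{lem}

\begin{proof}
A nondegenerate quadratic space over $\mathbb F_p$ of dimension $m$ and determinant $d$ has $(p^{m-1}-1)/(p-1)+\eta p^{m/2-1}$ isotropic lines, where $\eta=0$ for odd $m$ and $\eta=\big(\frac{(-1)^{m/2}d}{p}\big)$ for even $m$. This gives $c_p$.

Let $x\in p^{-1}L$ with $Q(x)=n\in\z$. If $x\notin L$, then $x$ lies in exactly one neighbor, and there are $r(p^2n,L)-r(n,L)$ such vectors. If $x\in pL$, then $x$ lies in all $c_p$ neighbors. If $x\in L\setminus pL$, then the neighbors containing $x$ correspond to the isotropic lines in $x^\perp\subset L/pL$. Apply the formula above to $x^\perp$ if $p\nmid n$, and to $x^\perp/\mathbb F_px$ if $p\mid n$. In both cases there are $b_p+\omega_p(n)$ such lines. Adding the three contributions gives the identity.
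\end{proof}

\begin{lem}\label{module}
The Hecke length $\nu(L)$ is the dimension of the smallest space $H(L)$ that contains $\theta_L$ and is stable under all $T(p^2)$. This space lies in the span of the theta series of $\gen(L)$. In particular, $\nu(L)\ge|S|$ for every set $S$ that is independent for $L$.
\end{lem}

\begin{proof}
By Lemma \ref{eichler}, the span of the theta series of $\gen(L)$ is stable under the operators $T(p^2)$, and they are simultaneously diagonalizable on it. The nonzero components of $\theta_L$ in the common eigenspaces form a basis of $H(L)$. Hence $\nu(L)\le\dim H(L)$. Conversely, if $\theta_L$ is a sum of $\nu(L)$ eigenforms, then their span contains $H(L)$.
\end{proof}

\begin{lem}\label{dual}
A polynomial in the operators $T(p^2)$ of $L$ annihilates $\theta_L$ if and only if the same polynomial in the operators of $L^*$ annihilates $\theta_{L^*}$. Hence $L$ and $L^*$ have the same Hecke length and the same independent sets.
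\end{lem}

\begin{proof}
A $p$-neighbor agrees with the given lattice away from $p$, and both are self-dual at $p$. Thus $K\mapsto K^*$ is a bijection from $\gen(L)$ to $\gen(L^*)$ that preserves $p$-neighbors. By Poisson summation,
$$
\theta_K\left(\frac{i}{Ny}\right)=\frac{(Ny)^{k/2}}{\sqrt{dL}}\,\theta_{K^*}(iy)\qquad(y>0)
$$
for all $K\in\gen(L)$. So the series $\theta_K$ and $\theta_{K^*}$ satisfy the same linear relations. Now apply Lemma \ref{eichler}.
\end{proof}

By \eqref{dualdet} and Lemma \ref{dual}, we may assume that $dL\ge N^{k/2}$ in the proofs of Theorems \ref{main} and \ref{uniform}.

\section{$\z$-lattices whose successive minima are close together}

Here we show that a dependent set of small primes bounds $\mu_k$ in terms of the ratio $\mu_k/\mu_1$. In this section and the next, implied constants depend only on $k$.

\begin{lem}\label{rigid}
Let $p$ be a good prime and let $Q'$ be any integer-valued quadratic form on $L$. Suppose that $p^2\mid Q'(v)$ whenever $p^2\mid Q(v)$. Then there is an integer $c$ such that all coefficients of $Q'-cQ$ are divisible by $p$.
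\end{lem}

\begin{proof}
Let $(\ ,\ )'$ be the bilinear form of $Q'$. By Hensel's lemma, every nonzero isotropic vector of $L/pL$ lifts to a vector $v$ with $p^2\mid Q(v)$. If $p\mid(v,u)$, then $p^2\mid Q(v+pu)$. So $p^2$ divides both $Q'(v)$ and $Q'(v+pu)$, which gives $p\mid(v,u)'$. Therefore
$$
(v,\,\cdot\,)'=c(v)\,(v,\,\cdot\,)\quad\text{on }L/pL
$$
for some $c(v)\in\mathbb F_p$. By symmetry, $c(v)=c(v')$ for any two isotropic vectors with $(v,v')\ne0$.

Since $k\ge3$, there are isotropic vectors $v_1,v_2\in L/pL$ with $(v_1,v_2)=1$. For $u$ orthogonal to both, the vector $v_2+u-Q(u)v_1$ is isotropic and has inner product $1$ with $v_1$. These vectors and $v_1$ span $L/pL$. Hence $(\ ,\ )'=c(v_1)(\ ,\ )$ on $L/pL$. As $p$ is odd, this proves the lemma.
\end{proof}

\begin{lem}\label{close}
Let $S$ be a dependent set for $L$ whose elements are at most $P$, and put $\kappa=k(k+1)/2$. Then
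$$
\mu_k\ll\left(P^6\mu_k/\mu_1\right)^{\kappa-1}.
$$
\end{lem}

\begin{proof}
Choose a relation $\sum_{q\in S}\gamma_qT(q^2)\theta_L=0$ and a prime $p\in S$ with $\gamma_p\ne0$. Put $S'=\{1\}\cup(S\setminus\{p\})$. We claim that for every $v\in L$ with $p^2\mid Q(v)$, there are $q_v\in S'$ and $w_v\in L$ such that
\begin{equation}\label{descent}
Q(pw_v)=Q(q_vv).
\end{equation}
Let $n=Q(v)/p^2$. If the claim fails for $v$, then $r(q^2n,L)=0$ for all $q\in S'$. In particular $r(n,L)=0$, and so $r(n/q^2,L)=0$ for every prime $q$. By \eqref{hecke}, the $n$-th coefficient of the relation is then $\gamma_p\,r(Q(v),L)\ne0$, which is absurd.

Fix a Minkowski reduced basis $x_1,\dots,x_k$ of $L$. By reduction theory (see Chapter 12 of \cite{ca}),
\begin{equation}\label{reduced}
\sum_i\mu_iz_i^2\ll Q\Big(\sum_iz_ix_i\Big)\ll\sum_i\mu_iz_i^2 .
\end{equation}
Identify the integer-valued quadratic forms on $L$ with their coefficient vectors in $\z^\kappa$. Let $\Sigma$ be the set of $v=\sum z_ix_i\in L$ with $0\le z_i<p^2$ and $p^2\mid Q(v)$, and put
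$$
W=\{Q'\in\z^\kappa: Q'(pw_v)=Q'(q_vv)\ \text{ for all } v\in\Sigma\}.
$$
Then $Q\in W$ by \eqref{descent}.

Let $Q'\in W$. Since $q_v$ is prime to $p$, we have $p^2\mid Q'(v)$ for all $v\in\Sigma$, and hence for all $v\in L$ with $p^2\mid Q(v)$. By Lemma \ref{rigid}, the image of $W$ in $\mathbb F_p^\kappa$ is one-dimensional. But $W$ is defined by homogeneous linear equations, so it is a direct summand of $\z^\kappa$, and its rank is the dimension of that image. As the coefficients of $Q$ are relatively prime, we conclude that $W=\z Q$.

For $v\in\Sigma$, both sides of \eqref{descent} are $O(P^6\mu_k)$. By \eqref{reduced}, the squares of the coordinates of $pw_v$ and $q_vv$ are $O(H)$, where $H=P^6\mu_k/\mu_1$. So the equations defining $W$ have integer coefficients of size $O(H)$. Choose $\kappa-1$ independent equations. Their maximal minors, with alternating signs, form a nonzero element of $W$, that is, a nonzero integer multiple of $Q$. Hence $\mu_k\le\max_iQ(x_i)\ll H^{\kappa-1}$.
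\end{proof}

\section{$\z$-lattices with a gap between successive minima}

If $\mu_{j+1}$ is much larger than $\mu_j$, then a long initial segment of $\theta_L$ comes from a lattice of rank $j$, for which the operators $T(p^2)$ have the wrong weight. We show that this rules out linear relations, and then we prove the main theorem.

Choose linearly independent $y_1,\dots,y_k\in L$ with $Q(y_i)=\mu_i$. In the next two lemmas, $P$ is a real number that is sufficiently large in terms of $k$, and we assume that
\begin{equation}\label{gap}
\mu_{j+1}\ge P^{14}\mu_j
\end{equation}
for some $j$ with $1\le j<k$. Put $M=L\cap(\q y_1+\dots+\q y_j)$. Every $x\in L\setminus M$ has $Q(x)\ge\mu_{j+1}$. For a periodic function $g$ on $L$, let $\av(g)$ be the mean value of its restriction to $M$.

\begin{lem}\label{equi}
Let $g$ be a function on $L/mL$ with $|g|\le1$, where $m\le P^4$. If $P^9\mu_j\le t\le P^{13}\mu_j$, then
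$$
\sum_{x\in L}g(x)e^{-Q(x)/t}=\frac{(2\pi t)^{j/2}}{\sqrt{dM}}\left(\av(g)+O(e^{-P/k})\right).
$$
\end{lem}

\begin{proof}
For $x_0\in M$, Poisson summation gives
$$
\sum_{x\in x_0+mM}e^{-Q(x)/t}=\frac{(2\pi t)^{j/2}}{m^j\sqrt{dM}}\sum_{\xi\in M^\sharp}e^{2\pi i(\xi,x_0)/m}\,e^{-4\pi^2tQ(\xi)/m^2}.
$$
A vector $\xi\in M^\sharp$ is determined by the integers $z_i=(\xi,y_i)$ for $i\le j$, and $z_i^2\le4Q(\xi)\mu_j$. Hence $4\pi^2tQ(\xi)/m^2\ge(P/k)\sum z_i^2$, and the sum over $\xi$ is $1+O(e^{-P/k})$. This proves the formula with $M$ in place of $L$ on the left.

Let $\Theta(t)=\sum_{x\in L}e^{-Q(x)/t}$. By Poisson summation, $t^{-k/2}\Theta(t)$ is decreasing. Since $Q(x)\ge Pt$ outside $M$,
$$
\sum_{x\in L\setminus M}e^{-Q(x)/t}\le e^{-P/2}\Theta(2t)\le2^{k/2}e^{-P/2}\Theta(t).
$$
For large $P$, the left side is therefore $O\big(e^{-P/2}\sum_{x\in M}e^{-Q(x)/t}\big)$, which is absorbed by the error term.
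\end{proof}

\begin{lem}\label{apart}
Under \eqref{gap}, the set $S$ of good primes $p\le P$ that do not divide $dM$ is independent for $L$.
\end{lem}

\begin{proof}
For each $p\in S$, we first construct a function $\phi_p:\z\to[-1,1]$, depending only on $\gcd(n,p^2)$, such that $\av(\phi_p(Q))=0$ and $\Delta_{p,p}\ge P^{-k-2}$, where
\begin{equation}\label{delta}
\Delta_{p,q}=q^j\av\big(\phi_p(Q/q^2)\big)+\av\big(\phi_p(Q)\omega_q(Q)\big)+q^{k-2-j}\av\big(\phi_p(q^2Q)\big).
\end{equation}
Let $\sigma_i$ be the density of the vectors $x\in M$ with $p^i\mid Q(x)$. Let $s$ be the density in $M$ of the vectors $x\notin pM$ with $p\mid Q(x)$, and put $u=p^{-j}$. Since $p\nmid2dM$, Hensel's lemma gives
$$
\sigma_1=s+u,\qquad\sigma_2=\frac sp+u,\qquad\sigma_3=\frac s{p^2}+u\sigma_1,\qquad\sigma_4=\frac s{p^3}+u\sigma_2 .
$$

Suppose that $s\ne0$, so that $s\ge p^{-j}$. Take
$$
\phi_p(n)=\sigma_1\mathbf 1_{p^2\mid n}-\sigma_2\mathbf 1_{p\mid n}.
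$$
Then $\av(\phi_p(Q))=0$. The middle term of $\Delta_{p,p}$ vanishes, since $\omega_p$ is constant on $p\z$. Also $\sigma_1\sigma_4-\sigma_2\sigma_3=sp^{-3}(\sigma_1-p\sigma_2)=-su(p-1)p^{-3}$. As $j<k$, we get
\begin{align*}
\Delta_{p,p}&=p^j(\sigma_1\sigma_4-\sigma_2\sigma_3)+p^{k-2-j}(\sigma_1-\sigma_2)\\
&=\frac{s(p-1)}{p^3}\left(p^{k-j}-1\right)\ge P^{-k-2}.
\end{align*}

Suppose that $s=0$. Take $\phi_p(n)=\mathbf 1_{p\mid n}-u$, for which again $\av(\phi_p(Q))=0$. The first term of $\Delta_{p,p}$ is $p^j(\sigma_3-u\sigma_2)=0$, and the third is $u(1-u)p^{k-2}$. The function $\omega_p$ is supported on $p\z$ if $k$ is even, and on its complement if $k$ is odd. In both cases the middle term is at most $u(1-u)p^{k/2-1}$ in absolute value. Hence
$$
\Delta_{p,p}\ge u(1-u)\left(p^{k-2}-p^{k/2-1}\right)\ge u/2\ge P^{-k-2}.
$$
This completes the construction.

If $q\ne p$, then $\phi_p(q^2Q)=\phi_p(Q)$ and $\phi_p(Q/q^2)=\phi_p(Q)\mathbf 1_{q^2\mid Q}$. By the Chinese remainder theorem, each term of \eqref{delta} is a multiple of $\av(\phi_p(Q))$. So $\Delta_{p,q}=0$.

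Now put $Y=P^{11}\mu_j$, and define linear forms on $H(L)$ by
$$
\Lambda_p\Big(\sum_na(n)e^{2\pi inz}\Big)=\frac{\sqrt{dM}}{(2\pi Y)^{j/2}}\sum_{n\ge0}\phi_p(n)a(n)e^{-n/Y}.
$$
For the series $T(q^2)\theta_L$ with $q\in S$, the sum on the right is, by \eqref{hecke},
$$
\sum_{x\in L}\left(\phi_p(Q/q^2)\,e^{-Q/(q^2Y)}+\phi_p(Q)\omega_q(Q)\,e^{-Q/Y}+q^{k-2}\phi_p(q^2Q)\,e^{-q^2Q/Y}\right),
$$
where $Q=Q(x)$. Apply Lemma \ref{equi} with $m=p^2q^2$ and $t=q^2Y,\,Y,\,Y/q^2$. This gives
$$
\Lambda_p\big(T(q^2)\theta_L\big)=\Delta_{p,q}+O(P^ke^{-P/k}).
$$
The matrix with these entries has at most $P$ rows. For large $P$ it is strictly diagonally dominant, and hence invertible.
\end{proof}

\begin{thm}\label{main}
For every $k\ge3$ there is an effectively computable constant $N_0(k)$ with the following property. Let $L$ be a $\z$-lattice of rank $k$ and level $N\ge N_0(k)$. Then there is a positive multiple $B$ of $2N$, with $B\le N^{k+2}$, such that the series
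$$
T(p^2)\theta_L\qquad\left(p\le N^{1/(16k^3)},\quad p\nmid B\right)
$$
are linearly independent. Moreover,
$$
\nu(L)\ge N^{1/(17k^3)}.
$$
\end{thm}

\begin{proof}
By Lemma \ref{dual}, we may assume that $dL\ge N^{k/2}$. Put $P=N^{1/(16k^3)}$.

If \eqref{gap} holds for some $j$, then take $B=2N\,dM$ and apply Lemma \ref{apart}. By \eqref{mink} and \eqref{dualdet}, we have $dM\le2^j\mu_1\cdots\mu_j\ll dL\le N^k$. So $B\le N^{k+2}$ for large $N$.

Otherwise $\mu_k/\mu_1<P^{14(k-1)}$, and we take $B=2N$. Suppose that the set of good primes up to $P$ is dependent. Then Lemma \ref{close} gives
$$
\mu_k\ll P^{(14k-8)(\kappa-1)}=P^{7k^3+3k^2-18k+8}\le P^{8k^3-1}.
$$
On the other hand, \eqref{mink} gives $2\mu_k\ge dL^{1/k}\ge N^{1/2}=P^{8k^3}$. This is impossible for large $N$.

Finally, $B$ has $O(\log N)$ prime factors. Hence $\nu(L)\gg P/\log P$ by Lemma \ref{module}, which gives the last assertion for large $N$.
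\end{proof}

For even $k$, the difference $\theta_L-E$ is a cusp form of weight $k/2$ and level $N$ with a quadratic or trivial character $\chi$ (see \cite{si} and \cite{iw}). It is uniquely a sum $\sum_gF_g$, where $g$ runs over the newforms of level $N_g\mid N$, and $F_g$ is a linear combination of the forms $g(mz)$ with $mN_g\mid N$. We say that $g$ {\it occurs} in $\theta_L$ if $F_g\ne0$.

\begin{cor}\label{newforms}
Let $k\ge4$ be even, and let $L$ be a $\z$-lattice of rank $k$ whose level $N$ is sufficiently large in terms of $k$.
\begin{itemize}
\item[(i)] At least $N^{1/(17k^3)}$ newforms occur in $\theta_L$.
\item[(ii)] Assume that no Dirichlet $L$-function has a zero with real part greater than $7/8$. Then at least $N^{1/(17k^3)}$ newforms without complex multiplication occur in $\theta_L$.
\end{itemize}
\end{cor}

\begin{proof}
Let $P$ and $B$ be as above. Since $E$ and the nonzero $F_g$ are eigenforms, (i) follows from the bound $\nu(L)\gg P/\log P$.

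For (ii), let $S$ be the set of primes $p\le P$, not dividing $B$, such that $\psi(p)=\psi(-1)$ for each of the $2^{\rho+1}$ real characters $\psi$ modulo $8N$. By the assumption and the explicit formula (see \cite{da}), we have $\sum_{p\le P}\psi(p)\log p\ll P^{7/8}\log^2N$ for nonprincipal $\psi$. By orthogonality, $|S|\gg P/(2^\rho\log P)$ for large $N$.

If $g$ has complex multiplication by an imaginary quadratic field, then the discriminant of that field divides $N_g$ (see \cite{ri} or Section 1 of \cite{va}). Every $p\in S$ is therefore inert in it, and the $p$-th coefficient of $g$ is zero. Thus $T(p^2)F_g=-\chi(p)p^{k/2-1}F_g$, with an eigenvalue that does not depend on $g$. So the series $T(p^2)\theta_L$, $p\in S$, lie in the span of $E$, the sum of all $F_g$ with complex multiplication, and the remaining $F_g$. By Theorem \ref{main}, at least $|S|-2$ of the remaining $F_g$ are nonzero.
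\end{proof}

\begin{rmk}
(i) The assumption in Corollary \ref{newforms}(ii) is part of the main theorem of the preprint \cite{oa}. It is used nowhere else in this article.

\noindent(ii) The space $H(L)$ consists of modular forms of weight $k/2$ on $\Gamma_0(N)$ with a fixed character, so $\nu(L)\ll_{k,\epsilon}N^{1+\epsilon}$. Hence Theorem \ref{main} is best possible apart from the value of the exponent. We do not know whether the exponent can be made independent of $k$.
\end{rmk}

\section{$\z$-lattices of large rank}

We now let the rank vary. In this section, implied constants do not depend on $k$. We bound the denominators of the coefficients of $E$ in terms of $\nu(L)$, and then exhibit a very small nonzero coefficient. Congruences with Eisenstein series have been used in a similar way to bound the degrees of Hecke fields from below (see Billerey and Menares \cite{bm}).

\begin{lem}\label{denominator}
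Let $L$ be a $\z$-lattice of rank $k\ge5$ and let $p$ be a good prime. If $r(n,\gen(L))\ne0$, then $r(n,\gen(L))\ge p^{-k\nu(L)}$.
\end{lem}

\begin{proof}
Put $T=T(p^2)+b_p-1$, which corresponds to $A_p$ by Lemma \ref{eichler}. Let $\Psi$ be the monic polynomial of least degree with $\Psi(T)\theta_L=0$. Its degree is at most $\nu(L)$. It has rational coefficients and divides the minimal polynomial of $A_p$. Hence it has integer coefficients, and its roots are simple and lie in $[-c_p,c_p]$. The constant term of $\Psi(T)\theta_L$ is $\Psi(c_p)$. So $\Psi(X)=(X-c_p)R(X)$ with $R\in\z[X]$. Since $2c_p\le p^k$,
$$
0<|R(c_p)|\le p^{k\nu(L)}.
$$
It suffices to show that $F=R(T)\theta_L-R(c_p)E$ is zero, for then $R(c_p)E$ has integer coefficients.

The series $F=\sum a(n)e^{2\pi inz}$ is a linear combination of the cusp forms $\theta_K-E$ with $K\in\gen(L)$. So $a(0)=0$, and Hecke's bound gives $a(n)=O_F(n^{k/4})$. Moreover $TF=c_pF$, that is,
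$$
T(p^2)F=\big(1+\omega_p(0)+p^{k-2}\big)F.
$$
Suppose that $F\ne0$. Let $n$ be minimal with $a(n)\ne0$, and put $a_i=a(p^{2i}n)$. By \eqref{hecke},
$$
a_1-a_0=\big(p^{k-2}+\omega_p(0)-\omega_p(n)\big)a_0\ne0,
$$
and $a_{i+1}-a_i=p^{k-2}(a_i-a_{i-1})$ for $i\ge1$. Since $k-2>k/2$, this contradicts $a_i=O_{F,n}(p^{ik/2})$.
\end{proof}

\begin{lem}\label{small}
For every $\epsilon>0$, the genus of $L$ represents a positive integer $n$ prime to $2N$ with $n\ll_\epsilon N^\epsilon\,dL^{1/(2k-2)}$.
\end{lem}

\begin{proof}
Let $N_1$ be the product of the odd primes $\ell$ for which $Q$ has rank one modulo $\ell$. Then $N_1\mid N$ and $N_1^{k-1}\mid dL$. By the Chinese remainder theorem, $L$ represents an integer $a$ prime to $2N$.

Let $n>0$ be prime to $2N$, with $\psi(n)=\psi(a)$ for all real characters $\psi$ modulo $8N_1$. For $\ell\mid2N_1$, the quotient $n/a$ is the square of an $\ell$-adic unit. For the other primes $\ell\mid N$, the lattice $L_\ell$ represents all units. For good $\ell$, it represents all $\ell$-adic integers. Thus $n$ is represented everywhere locally, and hence by a lattice in $\gen(L)$ (see 102:5 of \cite{om}).

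There are at most $2^{\rho+1}$ characters $\psi$. By M\"obius inversion and the P\'olya--Vinogradov inequality (see \cite{da}),
$$
\sum_\psi\psi(a)\sum_{n\le X,\ \gcd(n,2N)=1}\psi(n)\ge2^{-\rho}X-O\big(4^\rho\sqrt{N_1}\log(8N_1)\big).
$$
The right side is positive for some $X\ll_\epsilon N^\epsilon\sqrt{N_1}$, and then a suitable $n\le X$ exists.
\end{proof}

\begin{thm}\label{uniform}
There are absolute constants $c,C>0$ such that every $\z$-lattice $L$ of rank $k\ge3$ and level $N$ with $kN\ge C$ satisfies
$$
\nu(L)\ge c\,\frac{\log(kN)}{\log\log(kN)}.
$$
In particular, for every $m$, only finitely many isometry classes of $\z$-lattices, of all ranks $k\ge3$, have $\nu(L)\le m$.
\end{thm}

\begin{proof}
For $k\le5$, the inequality follows from Theorem \ref{main}. Let $k\ge6$. We may assume that $dL\ge N^{k/2}$. Take $n$ from Lemma \ref{small}. Siegel's formula \cite{si} states that
$$
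r(n,\gen(L))=\frac{(2\pi)^{k/2}n^{k/2-1}}{\Gamma(k/2)\sqrt{dL}}\prod_\ell\alpha_\ell,
$$
where
$$
\alpha_\ell=\lim_{a\to\infty}\ell^{a(1-k)}\left|\{x\in L/\ell^aL:Q(x)\equiv n \bmod \ell^a\}\right|.
$$
If $\ell\mid2N$, then $n$ is an $\ell$-adic unit. Its square class contains at least $\ell^a/8$ residues modulo $\ell^a$, and $Q$ takes all of them equally often. So $\alpha_\ell\le8$. If $\ell$ is good, then the Gauss sums of $Q$ at primitive $\ell^a$-th roots of unity have absolute value $\ell^{ak/2}$. So $\alpha_\ell\le\sum_{a\ge0}\ell^{a(1-k/2)}\le(1-\ell^{-2})^{-1}$. Hence $\prod_\ell\alpha_\ell\le2\cdot8^\rho$.

Let $p$ be the least good prime, so that $p\ll\log(2N)$ by Chebyshev's estimate. Lemma \ref{denominator} gives
$$
p^{-k\nu(L)}\le\frac{2\cdot8^\rho(2\pi n)^{k/2}}{\Gamma(k/2)\sqrt{dL}}.
$$
Raise this to the power $2/k$. Since $\Gamma(k/2)^{2/k}\gg k$ and $1/(2k-2)\le3/(5k)$, we obtain, for a small fixed $\epsilon$ in Lemma \ref{small},
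$$
k\,dL^{1/k}\ll2^\rho n\,p^{2\nu(L)}\ll N^{1/30}\,dL^{3/(5k)}\,p^{2\nu(L)}.
$$
As $dL^{2/(5k)}\ge N^{1/5}$, it follows that $kN^{1/6}\ll p^{2\nu(L)}$. Taking logarithms proves the inequality.

If $\nu(L)\le m$, then $k$ and $N$ are bounded, and so is $dL\le N^k$. By reduction theory, only finitely many classes remain.
\end{proof}

\begin{cor}
For every $m$, there are only finitely many genera of $\z$-lattices, of all ranks $k\ge3$, whose theta series span a space of dimension at most $m$.
\end{cor}

\begin{proof}
Combine Lemma \ref{module} and Theorem \ref{uniform}.
\end{proof}

For sums of squares, the growth in the rank is also polynomial. This gives a quantitative form, for large $k$, of the theorems of Rankin and Varma quoted in the introduction.

\begin{thm}
Let $I_k$ be the $\z$-lattice of the sum of $k$ squares. Then $\nu(I_k)\gg k^{1/4}/\log k$.
\end{thm}

\begin{proof}
We may assume that $k$ is large. Let $P=k^{1/4}$, and let $S$ be the set of primes in $(P/2,P]$. For $n\le k$,
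$$
r(n,I_k)\le e^n\Big(\sum_{m\in\z}e^{-m^2}\Big)^k\le6^k.
$$
For $p,q\in S$, the $q^2$-th coefficient of $T(p^2)\theta_{I_k}$ is
$$
r(p^2q^2,I_k)+\omega_p(q^2)\,r(q^2,I_k)+p^{k-2}\,r(q^2/p^2,I_k).
$$
The first two terms together are at most $2\cdot6^kP^{k/2}$ in absolute value. The third vanishes if $p\ne q$, and is at least $(P/2)^{k-2}$ if $p=q$. For large $k$, the matrix of these coefficients is therefore strictly diagonally dominant. Hence $S$ is independent, and $\nu(I_k)\ge|S|\gg P/\log P$.
\end{proof}

\end{document}
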